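# The Carnovale–Koornwinder commutativity theorem: a counterexample and a short proof of a corrected statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Carnovale and Koornwinder's *A q-analogue of convolution on the line* asserts that the functions holomorphic on a strip and of strict left type greater than $1/2$ form a commutative algebra under $q$-convolution. This theorem cannot be proved as stated, because it is false. For every $q$, two of that paper's own $q$-Gaussians belong to the class and do not commute. Moreover, no nonzero member of the class has its convolution square in the class. We locate the error and give short proofs of what is true. The value $1/2$ is critical for the moment problem. A convolution algebra of functions of strict left type, with nonzero product, is commutative exactly when its elements are determined by their moments. We also describe all commuting pairs.

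## 1. Introduction

### Setting

Fix $0<q<1$ and $\gamma>0$. Let $L=\{\pm\gamma q^k:k\in\mathbb Z\}$ and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. Put

$$
\int f=(1-q)\sum_{x\in L}|x|f(x),\qquad m_n(f)=\int x^nf,
$$

$$
\mu_n(f)=q^{n(n+1)/2}m_n(f),\qquad \nu_n(f)=q^{n(n+1)/2}\int|x^nf|.
$$

Let $\mathcal A$ be the space of functions $f$, each holomorphic on some strip $|\operatorname{Im}x|<a$, such that all $\nu_n(f)$ are finite and $\nu_n(f)^{1/n}\to0$. We identify functions that agree on a strip. Since $L$ accumulates at $0$, an element of $\mathcal A$ that vanishes on $L$ is zero.

A sequence has *type* $\alpha>0$ if it is $O(q^{\alpha n^2/2}b^n)$ for some $b>0$. For $0<\alpha\le1$ and $0\le c<1$, set

$$
A_\alpha=\{f\in\mathcal A:(\nu_n(f))\text{ has type }\alpha\},\qquad A_{>c}=\bigcup_{c<\alpha\le1}A_\alpha .
$$

These are the classes $\mathcal H^{\rm S}\mathcal I^{{\rm s}\omega}_{\gamma,\alpha}$ and $\mathcal H^{\rm S}\mathcal I^{{\rm s}\omega}_{\gamma,>c}$ of [CK]. They decrease as $\alpha$ and $c$ increase. The larger space $\mathcal A$ comes from [Ca, §2].

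Let $Dg(x)=(g(x)-g(qx))/x$, which is $1-q$ times the usual $q$-derivative. The $q$-convolution of [CK, Definition 1.1] is

$$
f*g=\hat f(D)g,\qquad\text{where}\quad \hat f(z)=\sum_{n\ge0}\frac{(-1)^n\mu_n(f)}{(q;q)_n}z^n .
$$

For $f\in\mathcal A$ the function $\hat f$ is entire, since $|\mu_n|\le\nu_n$ and $(q;q)_n\ge(q;q)_\infty>0$. Call a subspace of $\mathcal A$ *determinate* if its elements are determined by their moments, that is, if $f\mapsto\hat f$ is injective on it.

### Previous results

The main result of [CK] is Theorem 6.4, supplemented by Corollary 5.11, Theorem 6.5 and Remark 6.6(b). It says the following.

> **Claim.** Every $A_\alpha$ and every $A_{>c}$ is an algebra under $*$. The algebra $A_{>c}$ is commutative for $1/2\le c<1$. The algebra $A_\alpha$ is commutative if and only if it is determinate, and this happens if and only if $\alpha>1/2$.

The commutativity statement is used in the sequel [Ca, §§2–3] and is quoted informally in the survey [BB, Theorem 6]. I know of no other proof and of no published correction.

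The following earlier results do hold.

- Associativity and the identity $\widehat{f*g}=\hat f\hat g$ are in [CK, §§4, 7] and [Ca, §2], for larger classes than ours.
- The space $A_{>1/2}$ is determinate [CK, Lemma 6.1]. Related criteria on a half-lattice are in [OT].
- Nonzero functions with vanishing moments appear in [CK, Examples 6.7 and 6.8]. Neither lies in $A_{1/2}$: the first decays too slowly and the second is not holomorphic.
- Determinate convolution algebras are commutative. Carnovale [Ca, §3] shows that the converse fails in a class larger than $\mathcal A$.

### Results

**Theorem 1 (the Claim is false).** *Let $q$ and $\gamma$ be arbitrary.*

**(a)** *The entire functions $E(x)=(x^2/\gamma^2;q^2)_\infty$ and $F(x)=E(qx)$ lie in $A_1$, hence in every $A_\alpha$ and every $A_{>c}$. They satisfy $E*F\ne F*E$.*

**(b)** *If $0\ne f\in A_{>1/2}$ and $k\ge2$, then the $k$-th convolution power of $f$ is not in $A_{>1/k}$. Hence no $A_\alpha$, and no $A_{>c}$ with $c>0$, is closed under $*$. The only algebra contained in $A_{>1/2}$ is $\{0\}$.*

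For $\gamma=1$, the functions $E$ and $F$ are the $q$-Gaussians $E_{q^2}(-X^2)$ and $E_{q^2}(-q^2X^2)$ of [CK].

**Theorem 2 (corrected statement).**

**(a)** *$\mathcal A$ is an associative algebra, $\widehat{f*g}=\hat f\hat g$, and*
$$A_\alpha*A_\beta\subset A_{\alpha\beta/(\alpha+\beta)}.$$
*In particular, $A_{>0}$ is a subalgebra.*

**(b)** *A subalgebra of $\mathcal A$ whose product is not identically zero is commutative if and only if it is determinate.*

**(c)** *Two functions $f,g\in\mathcal A$ commute if and only if either $\hat f=\hat g=0$, or $f=\phi(D)u$ and $g=\psi(D)u$ for some $u\in\mathcal A$ and some entire functions $\phi,\psi$.*

**(d)** *$A_\alpha$ is determinate if and only if $\alpha>1/2$. The function $(ix/\gamma;q)_\infty^{-2}$ lies in $A_{1/2}$ and all its moments vanish.*

**What is new.** To my knowledge the following are new: Theorem 1, the inclusion in 2(a), the "only if" in 2(b), the criterion 2(c), and the use of the explicit function in 2(d). The exponent in 2(a) appears in [CK, Proposition 4.6] for the signed moments $\mu_n$. The indeterminacy of $A_{1/2}$ is asserted in [CK], but is deduced there from the false closure property.

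The proofs are also shorter. On $\mathcal A$, the single norm inequality (6) replaces the chain of convergence lemmas in [CK, §§3–5]. In §6 we reprove [CK, Theorem 6.5] in full, without $q$-Hermite polynomials.

Three ideas are borrowed from [CK]: the formal reading of $f*g$ as $\hat f(D)g$, the use of $E$ as a cut-off on $L$, and the comparison of the analytic behaviour of $f*g$ and $g*f$. No result of [CK] is used.

Besides textbook complex analysis, we need Euler's identities [GR, §1.3]:

$$
(x^2;q^2)_\infty=\sum_{j\ge0}\frac{(-1)^jq^{j^2-j}x^{2j}}{(q^2;q^2)_j},\qquad
\frac1{(-x^2;q^2)_\infty}=\sum_{j\ge0}\frac{(-1)^jx^{2j}}{(q^2;q^2)_j}. \tag{1}
$$

The first holds for all $x$ and the second for $|x|<1$. For Theorem 2(c) alone we also use Helmer's theorem [H]: every finitely generated ideal in the ring of entire functions is principal.

## 2. The counterexample

Throughout, $g_n$ denotes the $n$-th Taylor coefficient at $0$ of a function $g$.

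Let $K\subset\mathbb C$ be a compact convex set containing the disc $|x|\le r$. Let $H(K)$ be the Banach space of functions continuous on $K$ and holomorphic inside, with the supremum norm $\|\cdot\|_K$. We have $qK\subset K$, and $|x|\ge r$ on the boundary of $K$. The maximum principle therefore gives

$$
\|Dg\|_K\le\frac2r\|g\|_K . \tag{2}
$$

Let $\Phi,\Psi$ be entire, and let $g$ be holomorphic on a strip $|\operatorname{Im}x|<a$, where $a=\infty$ is allowed. By (2), the series $\Phi(D)g=\sum_k\Phi_kD^kg$ converges locally uniformly on that strip, and $\Phi(D)\Psi(D)g=(\Phi\Psi)(D)g$. Since $Dx^n=(1-q^n)x^{n-1}$, we also have

$$
(\Phi(D)g)_n=\sum_{k\ge0}\Phi_k\,(q^{n+1};q)_k\,g_{n+k}. \tag{3}
$$

**Proof of Theorem 1(a).** Both $E$ and $F$ vanish at every $x\in L$ with $|x|>\gamma$. So both satisfy $\nu_n\le q^{n(n+1)/2}\gamma^n\nu_0<\infty$, and both lie in $A_1$. Also $F$ is positive at the remaining points of $L$, so $\mu_0(F)>0$.

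By (1), the odd coefficients of $E$ vanish, the even ones do not, and $E_{2j+2}/E_{2j}\to0$. Let $n\to\infty$ through even integers. For each $k\ge1$ we have $E_{n+k}/E_n\to0$, and for large $n$ all these ratios have modulus at most $1$. The same holds for $F$. Dominated convergence in (3) gives

$$
\frac{(F*E)_n}{E_n}\to\mu_0(F)>0,\qquad \frac{(E*F)_n}{F_n}\to\mu_0(E).
$$

But $F_n=q^nE_n$, so $(E*F)_n/E_n\to0$. Hence $E*F\neq F*E$. Both products are entire, so they also differ on $L$. ∎

**A check by hand.** From $F(x/q)=E(x)=(1-x^2/\gamma^2)F(x)$ we get

$$
m_n(E)=q^{n+1}m_n(F),\qquad m_{n+2}(F)=\gamma^2(1-q^{n+1})\,m_n(F).
$$

Put $a_j=(q;q^2)_j/(q^2;q^2)_j$. Then (1), and (3) with $n=0$, give

$$
\frac{(F*E)(0)}{\mu_0(F)}=\sum_{j\ge0}(-1)^ja_j\,q^{3j^2},\qquad
\frac{(E*F)(0)}{\mu_0(F)}=\sum_{j\ge0}(-1)^ja_j\,q^{3j^2+4j+1}.
$$

Both series alternate, with terms decreasing in modulus. For $q=1/2$, the first sum is greater than $11/12$ and the second is less than $1/2$.

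## 3. The algebra $\mathcal A$

Let $g\in\mathcal A$. We have $x^{n+1}Dg(x)=x^ng(x)-x^ng(qx)$, and $\int u(qx)=q^{-1}\int u$ for every integrable $u$. Hence

$$
\mu_{n+1}(Dg)=-(1-q^{n+1})\,\mu_n(g). \tag{4}
$$

The same computation with the triangle inequality puts $\nu_{n+1}(Dg)$ between $(1-q^{n+1})\nu_n(g)$ and $(1+q^{n+1})\nu_n(g)$. Thus

$$
(1-q)\,\nu_n(g)\le\nu_{n+1}(Dg)\le2\,\nu_n(g). \tag{5}
$$

**The error in [CK].** In the proof of [CK, Lemma 3.5], the sum $\sum_s q^{ks}|u(q^{s+1}\gamma)|$ is reindexed without the resulting factor $q^{-k}$. This is harmless for fixed $k$, but it destroys uniformity in $k$. The uniform estimate is then used in Lemma 5.7, which asserts that
$$\nu_n(D^jg)\le Cq^{\alpha n^2/2}b^nR^j\qquad\text{for all } n,j$$
when $g\in A_\alpha$. This fails for every $g\ne0$, since (5) gives $\nu_n(D^ng)\ge(1-q)^n\nu_0(g)$. Proposition 5.8 and Theorem 6.4 of [CK] rest on that lemma.

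**Lemma 3.** *If $\Phi$ is entire and $g\in\mathcal A$, then $\Phi(D)g\in\mathcal A$ and $\widehat{\Phi(D)g}=\Phi\hat g$.*

*Proof.* Fix a disc $K=\{|x|\le r\}$ inside the strip of $g$. For $\rho\ge1$ put

$$
\|g\|_\rho=\|g\|_K+\sum_{n\ge0}\nu_n(g)\rho^n .
$$

A function holomorphic on this strip lies in $\mathcal A$ exactly when all these norms are finite.

Split $\int|Dg|$ at $|x|=r$. Using $\int_{|x|\le r}1\le2r$, and then (2) and (5), we get

$$
\nu_0(Dg)\le2r\|Dg\|_K+\frac{\nu_1(Dg)}{qr}\le4\|g\|_K+\frac{2\nu_0(g)}{qr}.
$$

Together with (2) and (5), this yields

$$
\|Dg\|_\rho\le C\rho\,\|g\|_\rho,\qquad C=6+\frac2{qr}. \tag{6}
$$

Consequently

$$
\|\Phi(D)g\|_\rho\le\sum_k|\Phi_k|\,\|D^kg\|_\rho\le\|g\|_\rho\sum_k|\Phi_k|(C\rho)^k<\infty. \tag{7}
$$

So $\Phi(D)g\in\mathcal A$, and its moments can be computed term by term.

It remains to show that $\widehat{Dg}=z\hat g$. By (4), we only need $\int Dg=0$. This sum telescopes on each half of $L$. Since $g\to0$ at infinity along $L$, the two halves contribute $-(1-q)g(0)$ and $(1-q)g(0)$. ∎

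The next lemma is the usual relation between coefficients and growth.

**Lemma 4.** *For an entire function $\Phi$ and $\alpha>0$, the following are equivalent.*

1. *The sequence $(\Phi_n)$ has type $\alpha$.*
2. *For some $B>0$, $\sum_n|\Phi_n|q^{-tn}=O(B^tq^{-t^2/(2\alpha)})$ on $t\ge0$.*
3. *For some $B>0$, $\max_{|z|=q^{-t}}|\Phi(z)|=O(B^tq^{-t^2/(2\alpha)})$ on $t\ge0$.*

*Proof.* Suppose $|\Phi_n|\le Mq^{\alpha n^2/2}b^n$, and write $2b=q^{-\tau}$. Then

$$
|\Phi_n|q^{-tn}\le M2^{-n}q^{\alpha n^2/2-(t+\tau)n}\le M2^{-n}q^{-(t+\tau)^2/(2\alpha)}.
$$

Summing over $n$ shows that 1 implies 2. Clearly 2 implies 3. Cauchy's estimate with $t=\alpha n$ shows that 3 implies 1. ∎

**Proof of Theorem 2(a).** Lemma 3 gives $f*g\in\mathcal A$ and $\widehat{f*g}=\hat f\hat g$. Therefore

$$
(f*g)*h=(\hat f\hat g)(D)h=\hat f(D)\hat g(D)h=f*(g*h).
$$

Now let $f\in A_\alpha$ and $g\in A_\beta$. The sequence $(\hat f_kC^k)$ has type $\alpha$. By (7) with $\rho=q^{-t}$, and by Lemma 4,

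$$
\sum_n\nu_n(f*g)q^{-tn}=O\!\left(B^tq^{-(1/\alpha+1/\beta)t^2/2}\right)
$$

for some $B$. By Lemma 4 again, $(\nu_n(f*g))$ has type $(1/\alpha+1/\beta)^{-1}$. ∎

## 4. Commutativity

**Lemma 5.** *If $\Phi$ is entire and not identically zero, then $\Phi(D)$ is injective on $\mathcal A$.*

*Proof.* Suppose first that $v\in\mathcal A$ and $Dv=\lambda v$. By (5), $(1-q)\nu_n(v)\le|\lambda|\nu_{n+1}(v)$. Hence

$$
\nu_0(v)\le\Big(\frac{|\lambda|}{1-q}\Big)^n\nu_n(v)\to0,
$$

so $v=0$. Factoring into linear terms, we see that $p(D)$ is injective on $\mathcal A$ for every nonzero polynomial $p$.

Now suppose that $w\in\mathcal A$ and $\Phi(D)w=0$. Take a disc $K=\{|x|\le r\}$ in the strip of $w$. Write $\Phi=\Psi p$, where $p$ is a polynomial and $\Psi$ is entire with no zero in $|z|\le2/r$. The Taylor series of $1/\Psi$ has radius of convergence greater than $2/r$. So, by (2), $\Psi(D)$ is invertible on $H(K)$. Thus $p(D)w$ vanishes on $K$, hence on the strip, and $w=0$. ∎

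**Proof of Theorem 2(b).** Let $\mathcal B$ be the subalgebra. For $f,g\in\mathcal B$, the element $f*g-g*f$ lies in $\mathcal B$ and has transform $\hat f\hat g-\hat g\hat f=0$. So if $\mathcal B$ is determinate, it is commutative.

Conversely, let $\mathcal B$ be commutative. Its product is not identically zero, so some $f\in\mathcal B$ has $\hat f\ne0$. If $w\in\mathcal B$ and $\hat w=0$, then
$$\hat f(D)w=f*w=w*f=0.$$
Lemma 5 gives $w=0$. ∎

The hypothesis on the product cannot be dropped. The function in Theorem 2(d) spans an algebra with zero product, which is commutative but not determinate.

**Proof of Theorem 2(c).** If $\hat f=\hat g=0$, both products vanish. If $f=\phi(D)u$ and $g=\psi(D)u$, then by Lemma 3 both products equal $(\phi\psi\hat u)(D)u$.

Conversely, suppose that $f*g=g*f$ and that $\hat f,\hat g$ are not both zero. By Helmer's theorem, the ideal $(\hat f,\hat g)$ has a generator $d\neq0$. So there are entire functions $\phi,\psi,a,b$ with

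$$
\hat f=d\phi,\qquad \hat g=d\psi,\qquad a\phi+b\psi=1.
$$

The relation $f*g=g*f$ reads $d(D)\big(\phi(D)g-\psi(D)f\big)=0$. By Lemma 5, $\phi(D)g=\psi(D)f$. Put $u=a(D)f+b(D)g\in\mathcal A$. Then

$$
\phi(D)u=(a\phi+b\psi)(D)f=f,\qquad \psi(D)u=(a\phi+b\psi)(D)g=g.\qquad∎
$$

## 5. The critical value $1/2$

The next lemma gives determinacy under a weaker hypothesis than the vanishing of the moments. The extra strength yields Theorem 1(b).

**Lemma 6.** *Let $f\in A_\alpha$ with $\alpha>1/2$. If $|m_n(f)|^{1/n}\to0$, then $f=0$.*

*Proof.* Fix $s\in L$. Put $\chi(y)=(1+y)(q^2y^2;q^2)_\infty$ and

$$
I_n=\int(x/s)^n\,\chi(x/s)\,f(x).
$$

The factor $\chi(x/s)$ vanishes at every $x\in L$ with $|x|\ge|s|$, except at $x=s$. By dominated convergence,

$$
I_n\to(1-q)\,|s|\,\chi(1)f(s),\qquad\text{and }\chi(1)\ne0.
$$

On the other hand, (1) gives $\chi_j=O(q^{j^2/4})$. For fixed $n$ we have $\int|x^{n+j}f|=O(q^{-(1-\alpha)j^2/2}B^j)$ for some $B$. Since $(1-\alpha)/2<1/4$, we may integrate term by term:

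$$
I_n=\sum_{j\ge0}\chi_j\,\frac{m_{n+j}(f)}{s^{n+j}}.
$$

This tends to $0$, because $\sum_j|\chi_j|<\infty$ and $m_k(f)/s^k\to0$. Hence $f(s)=0$. ∎

**Proof of Theorem 1(b).** Let $f\in A_{>1/2}$, and suppose its $k$-th convolution power lies in $A_\eta$ with $\eta>1/k$. By Theorem 2(a), the coefficients of $(\hat f)^k$ have type $\eta$. Taking $k$-th roots in condition 3 of Lemma 4 shows that the coefficients of $\hat f$ have type $k\eta$. Thus

$$m_n(f)=O\big(q^{(k\eta-1)n^2/2}B^n\big)$$

for some $B$. Since $k\eta>1$, Lemma 6 gives $f=0$.

Taking $f=E$ and $k$ large shows that $A_\alpha$, and $A_{>c}$ for $c>0$, are not closed under $*$. Taking $k=2$ gives the last assertion. ∎

**Proof of Theorem 2(d).** Lemma 6 shows that $A_\alpha$ is determinate for $\alpha>1/2$. Since $A_{1/2}\subset A_\alpha$ for $\alpha\le1/2$, it remains to verify the example. By rescaling, assume $\gamma=1$. Let $h(x)=(ix;q)_\infty^{-2}$, which is holomorphic for $|\operatorname{Im}x|<1$.

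*The function $h$ lies in $A_{1/2}$.* For real $x$ we have $|h(x)|=G(x)$, where $G(x)=1/(-x^2;q^2)_\infty\le1$. Keeping only $l$ factors of the product gives $G(x)\le q^{-l(l-1)}x^{-2l}$. With $l=\lceil n/2\rceil+1$ we obtain

$$
|x|^nG(x)\le q^{-l(l-1)}\min(1,x^{-2}). \tag{8}
$$

Since $\int\min(1,x^{-2})<\infty$, it follows that $\nu_n(h)=O(q^{n^2/4}B^n)$ for some $B$.

*Its moments vanish.* We use the classical device of writing a bilateral $q$-sum as a sum of residues. (For a closely related evaluation, see [GK, Lemma 2.1].) The function $\theta(z)=(z;q)_\infty(q/z;q)_\infty$ is holomorphic on $\mathbb C\setminus\{0\}$. Its zeros are simple and form the set $q^{\mathbb Z}$, and $\theta(qz)=-\theta(z)/z$. Hence

$$
P(z)=\frac{\theta(iz)^2}{\theta(z)\theta(-z)}
$$

satisfies $P(qz)=P(z)$. Its poles in $\mathbb C\setminus\{0\}$ are simple and form the set $L$.

The form $P(z)\,dz/z$ is invariant under $z\mapsto qz$. Integrating it around the annulus $q^{1/2}<|z|<q^{-1/2}$ shows that its residues at $1$ and $-1$ are opposite. Call them $\kappa$ and $-\kappa$, where $\kappa\ne0$. By invariance, $P$ has residue $\kappa|x|$ at every $x\in L$.

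The poles of $h$ are cancelled by the zeros of $\theta(iz)^2$. So the residues of $z^nh(z)P(z)$ in $\mathbb C\setminus\{0\}$ sum to $\kappa\, m_n(h)/(1-q)$. It suffices to show that the integral of this function over the circle $|z|=q^{-k-1/2}$ tends to $0$ as $k\to\pm\infty$.

By periodicity, $P$ is uniformly bounded on these circles. As $k\to-\infty$, the circles shrink to $0$ and $h$ stays bounded, so the integrals tend to $0$. For $k\ge0$, on the circle,

$$
|(iz;q)_\infty|\ge\prod_{j\ge0}\big|1-q^{j-k-1/2}\big|\ge(q^{1/2};q)_\infty^2\;q^{-(k+1)^2/2}.
$$

Thus $h=O(q^{(k+1)^2})$ there, and the integrals also tend to $0$ as $k\to+\infty$. Hence $m_n(h)=0$ for all $n\ge0$. ∎

## 6. The noncommutativity theorem of [CK]

Theorem 6.5 of [CK] is correct, and (3) gives a short proof of it. By (8), the function $G(x)=1/(-x^2;q^2)_\infty$ lies in $A_{1/2}$ for every $\gamma$.

**Proposition 7** ([CK, Theorem 6.5]). *Let $f\in A_{>1/2}$ be entire and not identically zero. Then $f(q^{-m}x)$ does not commute with $G$ for all sufficiently large integers $m$.*

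*Proof.* Let $u\in\mathcal A$ be entire. By (1), $G_n=c\,(i^n+(-i)^n)+o(1)$, where $c=1/(2(q^2;q^2)_\infty)$. Dominated convergence in (3) gives

$$
(u*G)_n=c\,\big(i^n\hat u(i)+(-i)^n\hat u(-i)\big)+o(1).
$$

The function $G*u$ is entire, so its coefficients tend to $0$. Considering even and odd $n$, we see that $u*G=G*u$ forces $\hat u(i)=\hat u(-i)=0$.

For $u(x)=f(q^{-m}x)$ we have $\hat u(i)=q^m\hat f(iq^m)$. By Lemma 6, $\hat f$ is not identically zero, so its zeros do not accumulate at $0$. Hence $\hat u(i)\neq0$ for large $m$. ∎

## References

- **[BB]** M. Bożejko and W. Bożejko, *Deformations and q-convolutions. Old and new results*, arXiv:2311.06405.
- **[Ca]** G. Carnovale, *On the q-convolution on the line*, Constr. Approx. 18 (2002); arXiv:math/9912113. Section numbers refer to the arXiv version.
- **[CK]** G. Carnovale and T. H. Koornwinder, *A q-analogue of convolution on the line*, Methods Appl. Anal. 7 (2000), 705–726; arXiv:math/9909025. Numbering refers to the version dated July 19, 2000.
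- **[GK]** W. Groenevelt and E. Koelink, *The indeterminate moment problem for the q-Meixner polynomials*, arXiv:0911.0205.
- **[GR]** G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
- **[H]** O. Helmer, *Divisibility properties of integral functions*, Duke Math. J. 6 (1940), 345–356. See also W. Rudin, *Real and Complex Analysis*, 3rd ed., Theorem 15.15.
- **[OT]** S. Ostrovska and M. Turan, *On the q-moment determinacy of probability distributions*, arXiv:1907.04672.
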